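\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title[Products of affine surfaces]{Products of affine surfaces in positive characteristic}
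\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much does a product of affine surfaces remember about its factors? We work over an algebraically closed field of characteristic $p>0$. For every $N$ we construct an $N$-dimensional family of pairwise non-isomorphic smooth rational affine surfaces whose squares are all isomorphic. These surfaces also become isomorphic after multiplication by any affine variety with a free $\G_a$-action. For the Danielewski surfaces we show that $D_{pm}\times D_n\cong D_m\times D_{pn}$, and we classify the products whose exponents are powers of $p$. A product of two or more Danielewski surfaces turns out to be flexible as soon as one exponent is a power of $p$. For such exponents this answers the positive characteristic version of a question of Gaifullin, Pal, and Perepechko. Their original question, posed in characteristic zero, is not settled here.
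\end{abstract}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification:} 14R10, 14R20, 14G17.\\
\textit{Key words}: affine surface, direct product, cancellation, flexibility, Frobenius morphism.}}

{\footnotesize\tableofcontents}

\section*{Introduction}
Let $\kk$ be an algebraically closed field. We call an affine variety $Z$ over $\kk$ \emph{cancellable} if, for affine varieties $X$ and $Y$, an isomorphism $X\times Z\cong Y\times Z$ can exist only when $X\cong Y$. We call $X$ a \emph{square root} of a variety $W$ if $X\times X\cong W$.

The uniqueness problem for square roots goes back to Ulam, who posed it for topological spaces, where it was answered in the negative by Fox (\cite{Fo}). In characteristic $p$ a theorem of Deligne says that all products of two supersingular elliptic curves are isomorphic, see \cite{Sh}. This gives a projective surface with several square roots, although there are only finitely many supersingular curves for a given $p$.

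The standard examples of non-cancellation in affine geometry are the Danielewski surfaces
$$D_m(f)=\{x^my=f(z)\}\subset\A^3,\qquad m\ge 1\,,$$
where $f\in\kk[z]$ is monic of degree at least $2$ and has simple roots. We write $D_m$ for $D_m(z^2-z)$. The surfaces $D_m$ are pairwise non-isomorphic, while $D_m\times\A^1$ does not depend on $m$ (\cite{Da,Fi}). So $\A^1$ is not cancellable. Wilkens (\cite{Wi}) found continuous families with the same behavior, and Crachiola extended these examples to all characteristics. We use the following result of his.

\begin{thm}[Crachiola {\cite{Cr}}]\label{thm:Cr}
Let $m\ge2$, and let $h\in\kk[x]$ satisfy $h(0)\neq0$. In any characteristic, the regular functions on the surface $\{x^my=z^2+h(x)z\}$ which are invariant under all $\G_a$-actions are exactly the polynomials in $x$.
\end{thm}

At the other extreme, a smooth affine variety is \emph{flexible} if the velocity vectors of its $\G_a$-actions span the tangent space at every point (\cite{AFKKZ}). The surface $D_1$ is flexible. By Theorem \ref{thm:Cr}, for $m\ge2$ the spanning condition fails at every point of $D_m$.

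Gaifullin, Pal, and Perepechko (\cite[\S3.1]{GPP}) studied, in characteristic zero, the products
\begin{equation}\label{eq:Y}
D_{m_1}(f_1)\times\ldots\times D_{m_k}(f_k),\qquad k\ge2\,.
\end{equation}
They proved the spanning condition outside $\{x_1=\ldots=x_k=0\}$, and everywhere if some $m_i=1$; for the latter see also Isaev (\cite[Prop.\ 4.5]{Is}). They left the following open.

\medskip

{\bf Question.} \emph{Is the product \eqref{eq:Y} flexible when all $m_i\ge2$?}

\medskip

They also exhibited a threefold with no flexible point and with a flexible square (\cite[Thm.\ 3.5]{GPP}). Our first result shows that in positive characteristic this happens already for the surface $D_p$.

\begin{thm}\label{thm:flex}
Let $\operatorname{char}\kk=p>0$. If one of the exponents $m_i$ is a power of $p$ then the product \eqref{eq:Y} is flexible, and its automorphism group is transitive.
\end{thm}

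The reason is that such a product has another factorization, in which one exponent equals $1$.

\begin{thm}\label{thm:class}
Let $\operatorname{char}\kk=p>0$. Then the following hold.
\begin{itemize}
\item[(a)] $D_{pm}\times D_n\cong D_m\times D_{pn}$ for all $m,n\ge1$.
\item[(b)] If $m_1,\ldots,m_k$ and $n_1,\ldots,n_k$ are powers of $p$ then
$$D_{m_1}\times\ldots\times D_{m_k}\cong D_{n_1}\times\ldots\times D_{n_k}\quad\Longleftrightarrow\quad m_1\cdots m_k=n_1\cdots n_k\,.$$
\end{itemize}
\end{thm}

The factors of a fixed fourfold can even vary continuously.

\begin{thm}\label{thm:roots}
Let $\operatorname{char}\kk=p>0$. For every $N\ge1$ there is an algebraic family $(S_\lambda)_{\lambda\in\A^N}$ of smooth rational surfaces in $\A^3$ with the following properties.
\begin{itemize}
\item[(a)] $S_\lambda\not\cong S_\mu$ for $\lambda\ne\mu$.
\item[(b)] $S_\lambda\times Z\cong S_\mu\times Z$ for all $\lambda,\mu$ and every affine variety $Z$ with a free $\G_a$-action.
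\item[(c)] All the products $S_\lambda\times S_\mu$ are isomorphic to one fourfold $W$. This fourfold is flexible, while no $S_\lambda$ is.
\end{itemize}
\end{thm}

\begin{cor}
In positive characteristic the square roots of a smooth affine fourfold can depend on arbitrarily many moduli. No affine variety with a free $\G_a$-action is cancellable. In particular, a connected linear algebraic group other than a torus is not cancellable.
\end{cor}

All our isomorphisms come from one statement, Theorem \ref{thm:exchange}: if a finite subgroup scheme $H\subset\G_a$ acts freely on two affine $\G_a$-varieties $X$ and $Y$ then
$$(X/H)\times Y\cong X\times(Y/H)\,.$$
For $Y=\A^1$ this is a form of Danielewski's fiber product argument (\cite{Da}). The proof composes two shears, as in Whitehead's lemma on elementary matrices. Similar shears are used in topology for products with lens spaces, cf.\ \cite{Me}. Once a factor $D_1(f)$ has been produced, flexibility follows by the argument of \cite{GPP,Is}, which we check in characteristic $p$. To distinguish products we use an intersection number which extends the invariant of Fieseler (\cite{Fi}) to higher dimensions and to all characteristics.

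\begin{rem}
We do not answer the Question in characteristic zero, where it was asked. Nor do we answer it in characteristic $p$ when no exponent is a power of $p$. The isomorphisms in Theorem \ref{thm:class}(a) preserve both coordinates $x_1,x_2$. Proposition \ref{prop:char0} shows that isomorphisms of this kind do not exist in characteristic zero.
\end{rem}

\section{Generalities}
Unless stated otherwise, $\operatorname{char}\kk=p>0$. Varieties are irreducible and reduced. Formulas involving points of group schemes are understood for points with values in an arbitrary $\kk$-algebra. An action is \emph{free} if all such points have trivial stabilizers.

\subsection{Quotients by finite subgroup schemes of $\G_a$}\label{ss:quot}
The finite subgroup schemes of $\G_a$ are the kernels $H=\ker\Phi$ of the monic additive polynomials
$$\Phi(t)=t^{p^e}+c_{e-1}t^{p^{e-1}}+\ldots+c_1t^p+c_0t\,.$$
The order of $H$ is $\deg\Phi$, and $\Phi$ identifies $\G_a/H$ with $\G_a$. For instance, $\alpha_q=\ker t^q$ for a power $q$ of $p$, and $\F_p=\ker(t^p-t)$.

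Let $H$ act freely on an affine variety $X$. By \cite[\S12, Thm.\ 1]{Mu}, $X/H=\Spec\cO(X)^H$ is an affine variety, the morphism $X\to X/H$ is finite and faithfully flat, and the action gives an isomorphism
\begin{equation}\label{eq:torsor}
H\times X\stackrel{\cong}{\longrightarrow}X\times_{X/H}X,\qquad (h,\xi)\mapsto(h.\xi,\xi)\,.
\end{equation}

\begin{lem}\label{lem:function}
If $H$ acts freely on an affine variety $X$ then there exists $\varphi\in\cO(X)$ such that $\varphi(h.\xi)=\varphi(\xi)+h$ for all $h\in H$ and $\xi\in X$.
\end{lem}

\begin{proof}
Let $A=\cO(X)$ and $B=A^H$. Via \eqref{eq:torsor} the function $(h,\xi)\mapsto h$ is an element of $A\otimes_BA$. It is a cocycle of the complex
$$A\to A\otimes_BA\to A\otimes_BA\otimes_BA$$
because the inclusion $H\hookrightarrow\G_a$ is a homomorphism. This complex is exact since $A$ is faithfully flat over $B$. So the cocycle is the coboundary of some $\varphi\in A$, as required.
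\end{proof}

\begin{lem}\label{lem:residual}
A free $\G_a$-action on an affine variety $X$ induces a free action of $\G_a/H\cong\G_a$ on $X/H$.
\end{lem}

\begin{proof}
For $g\in\cO(X)^H$ the function $(t,\xi)\mapsto g(t.\xi)$ is $H$-invariant in each argument. Hence it lies in $\kk[\Phi(t)]\otimes\cO(X)^H$, which defines the action. Suppose that $s\in\G_a/H$ fixes a point of $X/H$. After a faithfully flat base change we can lift $s$ to $t\in\G_a$ and the point to $\xi\in X$. By \eqref{eq:torsor} one has $t.\xi=h.\xi$ for some $h\in H$. Then $t=h$, and so $s=0$.
\end{proof}

\subsection{Flexibility}\label{ss:flex}
A point of a smooth affine variety $W$ is \emph{flexible} if the velocity vectors of the $\G_a$-actions span the tangent space at this point. The set of flexible points is stable under $\Aut W$.

Let $\SAut W$ be the group generated by all $\G_a$-actions on $W$. If $W$ is flexible then $\SAut W$ is transitive. Indeed, let $n=\dim W$, and choose $n$ actions whose velocities at a point $w$ form a basis. Applying them successively to $w$ gives a morphism $\A^n\to W$ which is \'etale at the origin. So every orbit is open, and there is just one orbit since $W$ is irreducible.

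The following fact is standard.

\begin{lem}\label{lem:extend}
Let $W$ be an affine variety, let $g\in\cO(W)\setminus\{0\}$, and let $(t,w)\mapsto t.w$ be a $\G_a$-action on $\{g\ne0\}$ which leaves $g$ invariant. Then for $l\gg1$ the action $(t,w)\mapsto(g(w)^lt).w$ extends to $W$.
\end{lem}

\begin{proof}
For $b\in\cO(W)$ write $b(t.w)=b(w)+\sum_{j\ge1}b_j(w)t^j$ with $b_j\in\cO(W)[1/g]$. It suffices to choose $l$ so that $g^{lj}b_j\in\cO(W)$ for all $j$ and for all $b$ in a finite set of generators of $\cO(W)$.
\end{proof}

\subsection{Surfaces of Danielewski type}
\begin{defi}[\emph{The surfaces $S(m;a)$}]\label{def:S}
Let $m\ge1$ and $d\ge2$, and let $a=(a_1,\ldots,a_d)\in\kk[x]^d$ be such that $a_1(0),\ldots,a_d(0)$ are pairwise distinct. We call
$$S=S(m;a)=\Bigl\{x^my=\prod_{i=1}^d\bigl(z-a_i(x)\bigr)\Bigr\}\subset\A^3$$
a \emph{surface of Danielewski type}. Constant $a_i$ give the surfaces $D_m(f)$. In particular, $D_m=S(m;0,1)$.

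The fiber $\{x=0\}$ is the disjoint union of the lines $\ell_i=\{x=0,\ z=a_i(0)\}$. Let
$$u=z/x^m,\qquad\gamma_i=a_i/x^m,\qquad u_i=u-\gamma_i,\qquad U_i=S\setminus\bigcup_{j\ne i}\ell_j\,.$$
The function $u_i=y/\prod_{j\ne i}(z-a_j)$ is regular on $U_i$. The map $(x,u_i)\colon U_i\to\A^2$ is an isomorphism, with inverse given by $z=a_i+x^mu_i$ and $y=u_i\prod_{j\ne i}(z-a_j)$. Thus $S$ is obtained by gluing $d$ affine planes over $\{x\ne0\}$ via
\begin{equation}\label{eq:glue}
u_i+\gamma_i=u_j+\gamma_j\,.
\end{equation}
It follows that $S$ is smooth and rational. The translations $u\mapsto u+t$ define a free $\G_a$-action on $S$, which we call the \emph{standard} one.
\end{defi}

This class of surfaces is closed under the quotients of Section \ref{ss:quot}.

\begin{lem}\label{lem:quotS}
Let $H=\ker\Phi$ have order $q$. For the standard action one has
$$S(m;a)/H\cong S(mq;a')\qquad\text{where}\qquad a_i'=x^{mq}\,\Phi(a_i/x^m)\,.$$
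In particular, $D_m/\alpha_q\cong D_{mq}$.
\end{lem}

\begin{proof}
The $a_i'$ are polynomials, and the values $a_i'(0)=a_i(0)^q$ are pairwise distinct. The quotient is covered by the planes $U_i/H=\Spec\kk[x,\Phi(u_i)]$. Since $\Phi$ is additive, \eqref{eq:glue} shows that they are glued over $\{x\ne0\}$ via $\Phi(u_i)+\Phi(\gamma_i)=\Phi(u_j)+\Phi(\gamma_j)$. As $\Phi(\gamma_i)=a_i'/x^{mq}$, this is the gluing which defines $S(mq;a')$.
\end{proof}

\begin{lem}\label{lem:cylinder}
\begin{itemize}
\item[(a)] Every surface $D_1(f)$ is flexible.
\item[(b)] For every surface $S$ of Danielewski type, $S\times\A^1$ is flexible.
\end{itemize}
\end{lem}

\begin{proof}
(a) The standard action and its conjugate by $x\leftrightarrow y$ have velocities $(0,f'(z),x)$ and $(f'(z),0,y)$ in the coordinates $(x,y,z)$. These are independent where $f'(z)\ne0$. If $f'(z)=0$ then $f(z)\ne0$, hence $x\ne0$. In this case the standard action moves the point to one where $f'(z)\neq0$.

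(b) We use Danielewski's argument (\cite{Da}). Let $S=S(m;a)$ and $f=\prod_i(z-a_i(0))$. By Definition \ref{def:S}, both $S$ and $D_1(f)$ are Zariski locally trivial $\G_a$-torsors over the affine line with $d$ origins. Their fiber product over this curve is a $\G_a$-torsor over each of them. Both these torsors are trivial, the surfaces being affine. Hence $S\times\A^1\cong D_1(f)\times\A^1$, and (b) follows from (a).
\end{proof}

\section{Exchanging a quotient between two factors}
\subsection{The exchange isomorphism}
\begin{thm}\label{thm:exchange}
Let $X$ and $Y$ be affine varieties with $\G_a$-actions, and let $H\subset\G_a$ be a finite subgroup scheme which acts freely on both. Then the $H$-actions on $X\times Y$ via the first and via the second factor are conjugate in $\Aut(X\times Y)$. Consequently,
$$(X/H)\times Y\cong X\times(Y/H)\,.$$
This isomorphism preserves the $\G_a$-invariant functions on $X$ and on $Y$.
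\end{thm}

\begin{proof}
Choose $\varphi\in\cO(X)$ and $\psi\in\cO(Y)$ as in Lemma \ref{lem:function}. Consider the morphisms
$$\sigma(\xi,\eta)=(\xi,\ \varphi(\xi).\eta)\qquad\text{and}\qquad\tau(\xi,\eta)=(\psi(\eta).\xi,\ \eta)$$
of $X\times Y$ to itself. They are automorphisms, the inverses being obtained by changing the signs of $\varphi$ and $\psi$. Let $H$ act on $X\times Y$ diagonally, $h*(\xi,\eta)=(h.\xi,h.\eta)$. For $h\in H$ one has
\begin{align*}
\sigma(h.\xi,\eta)&=\bigl(h.\xi,\ (\varphi(\xi)+h).\eta\bigr)=h*\sigma(\xi,\eta)\,,\\
\tau(\xi,h.\eta)&=\bigl((\psi(\eta)+h).\xi,\ h.\eta\bigr)=h*\tau(\xi,\eta)\,.
\end{align*}
So $\theta=\tau^{-1}\circ\sigma$ carries the action via the first factor to the action via the second. The algebras of invariants of these two actions are $\cO(X)^H\otimes\cO(Y)$ and $\cO(X)\otimes\cO(Y)^H$, and $\theta^*$ identifies them. The last assertion holds because $\sigma$ and $\tau$ move each point within its $(\G_a\times\G_a)$-orbit.
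\end{proof}

\subsection{Independence of the subgroup}
One can apply Theorem \ref{thm:exchange} to a single composition factor of $H$ at a time, rescaling the $\G_a$-action at each step. In this way the position of $H$ inside $\G_a$ gets lost.

\begin{prop}\label{prop:indep}
Let $X$ and $Z$ be affine varieties with free $\G_a$-actions. If finite subgroup schemes $H,K\subset\G_a$ have the same order and the same number of $\kk$-points then
$$(X/H)\times Z\cong(X/K)\times Z\,.$$
\end{prop}

\begin{proof}
Let $p^e$ be the common number of $\kk$-points. We use induction on $e$, for all $Z$ simultaneously. If $e=0$ then $H=K=\alpha_q$ where $q$ is the common order.

Let $e\ge1$. Choose a subgroup scheme $H'\subset H$ of index $p$ containing the identity component of $H$. By Lemma \ref{lem:residual} the group $\G_a/H'$ acts freely on $X/H'$. Its subgroup $H/H'$ is reduced of order $p$. After composing an isomorphism $\G_a/H'\cong\G_a$ with a homothety we may assume that it sends $H/H'$ onto $\F_p$. Then $X/H=(X/H')/\F_p$, and Theorem \ref{thm:exchange} gives
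$$(X/H)\times Z\cong(X/H')\times(Z/\F_p)\,.$$
Here $Z/\F_p$ is formed with respect to the given action on $Z$, so it does not depend on $H$. In the same way we get $K'\subset K$ with
$$(X/K)\times Z\cong(X/K')\times(Z/\F_p)\,.$$
The affine variety $Z/\F_p$ carries a free $\G_a$-action by Lemma \ref{lem:residual}. The groups $H'$ and $K'$ have the same order, and each has $p^{e-1}$ points. Hence the two right hand sides are isomorphic by the inductive hypothesis.
\end{proof}

\section{Flexible products}
The next lemma and its proof follow \cite[Thm.\ 2.1 and Cor.\ 2.6]{GPP} and \cite[Prop.\ 4.5]{Is}, where the characteristic is zero.

\begin{lem}\label{lem:one}
If $S_2,\ldots,S_k$ are surfaces of Danielewski type then the product $W=D_1(f)\times S_2\times\ldots\times S_k$ is flexible.
\end{lem}

\begin{proof}
Let $x,y,z$ be the coordinates on the first factor. By Lemma \ref{lem:cylinder}(a) and Section \ref{ss:flex}, the automorphism group of this factor is transitive. So it suffices to consider a point $w$ in
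$$\{x\ne0\}=\Spec\kk[x^{\pm1}]\times\Spec\kk[z]\times S_2\times\ldots\times S_k\,.$$
The $\G_a$-actions on $D_1(f)$ provide the directions at $w$ tangent to the first factor. Fix $j\ge2$. Every $\G_a$-action on $\Spec\kk[z]\times S_j$ defines an action on $\{x\ne0\}$ which is trivial on the other factors, and so leaves $x$ invariant. By Lemma \ref{lem:extend} it yields an action on $W$ whose velocity at $w$ is a nonzero multiple of the original one. By Lemma \ref{lem:cylinder}(b) the span of these velocities contains the directions tangent to $S_j$. Thus $w$ is flexible.
\end{proof}

\begin{thm}\label{thm:flex-general}
Let $H\subset\G_a$ be a finite subgroup scheme, and let $S_2,\ldots,S_k$, $k\ge2$, be surfaces of Danielewski type. Then $(D_1(f)/H)\times S_2\times\ldots\times S_k$ is flexible.
\end{thm}

\begin{proof}
By Theorem \ref{thm:exchange} one has $(D_1(f)/H)\times S_2\cong D_1(f)\times(S_2/H)$. The surface $S_2/H$ is of Danielewski type by Lemma \ref{lem:quotS}. It remains to apply Lemma \ref{lem:one}.
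\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:flex}}]
We may assume that $m_1=q$ is a power of $p$. Write $f_1=\prod_i(z-c_i^q)$ and let $f=\prod_i(z-c_i)$. By Lemma \ref{lem:quotS} one has $D_q(f_1)\cong D_1(f)/\alpha_q$. So the product \eqref{eq:Y} is flexible by Theorem \ref{thm:flex-general}. Transitivity follows, see Section \ref{ss:flex}.
\end{proof}

\section{Square roots with moduli}
The following consequence of Theorem \ref{thm:Cr} is also contained in \cite{Cr}. We include the short derivation.

\begin{lem}\label{lem:moduli}
Let $m\ge2$, and let $a,a'\in\kk[x]$ have degrees less than $m$ and nonzero constant terms. Put $\gamma=a/x^m$ and $\gamma'=a'/x^m$. If $S(m;0,a)\cong S(m;0,a')$ then $\gamma'(\nu x)=c\,\gamma(x)$ for some $\nu,c\in\kk^\times$.
\end{lem}

\begin{proof}
Let $\beta$ be an isomorphism, and mark the objects on its target by primes. By Theorem \ref{thm:Cr}, $\beta^*\kk[x']=\kk[x]$. The only disconnected fiber of $x$, and of $x'$, lies over $0$. Hence $\beta^*x'=\nu x$ with $\nu\in\kk^\times$, and $\beta(U_i)=U'_{\pi(i)}$ for a permutation $\pi$ of $\{1,2\}$. It follows that
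$$\beta^*u'_{\pi(i)}=c_iu_i+b_i(x)\qquad\text{with}\quad c_i\in\kk^\times,\quad b_i\in\kk[x]\,.$$
Since $u_1-u_2=\gamma$ and $u_1'-u_2'=\gamma'$, subtraction gives
$$\pm\gamma'(\nu x)=(c_1-c_2)u_1+c_2\gamma(x)+b_1(x)-b_2(x)\,.$$
Thus $c_1=c_2$. Both $\gamma$ and $\gamma'$ involve only negative powers of $x$, so $b_1=b_2$. This proves the lemma.
\end{proof}

\begin{nota}
Given $N\ge1$ let $q=p^{N+2}$. For $\lambda=(\lambda_2,\ldots,\lambda_{N+1})\in\kk^N$ let
$$\Phi_\lambda(t)=t^q+\sum_{j=2}^{N+1}\lambda_jt^{p^j}+t^p+t,\qquad H_\lambda=\ker\Phi_\lambda\,,$$
and
$$S_\lambda=\bigl\{x^qy=z^2-x^q\Phi_\lambda(1/x)\,z\bigr\}\subset\A^3\,.$$
The polynomial $x^q\Phi_\lambda(1/x)$ has degree $q-1$ and constant term $1$. So $S_\lambda$ is a surface of Danielewski type, and $S_\lambda\cong D_1/H_\lambda$ by Lemma \ref{lem:quotS}.
\end{nota}

\begin{proof}[Proof of Theorem {\rm\ref{thm:roots}}]
(a) If $S_\lambda\cong S_\mu$ then by Lemma \ref{lem:moduli} one has $\Phi_\mu(\nu t)=c\,\Phi_\lambda(t)$ for some $\nu,c\in\kk^\times$. The coefficients of $t$ and $t^p$ give $\nu=c=\nu^p$. Hence $\nu^{p^j}=c$ for all $j$, and the remaining coefficients give $\mu=\lambda$.

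(b) Since $\Phi_\lambda'=1$, every $H_\lambda$ is reduced of order $q$. So Proposition \ref{prop:indep} applies with $X=D_1$.

(c) The standard action on each $S_\lambda$ is free. Applying (b) twice we obtain
$$S_\lambda\times S_\mu\cong S_0\times S_\mu\cong S_0\times S_0=:W\,.$$
The fourfold $W$ is flexible by Theorem \ref{thm:flex-general}. The surfaces $S_\lambda$ are not flexible by Theorem \ref{thm:Cr}.
\end{proof}

\begin{cor}
The group $\Aut W$ contains pairwise non-conjugate involutions indexed by the points of $\kk^N$.
\end{cor}

\begin{proof}
The transposition of the factors of $W\cong S_\lambda\times S_\lambda$ has fixed locus isomorphic to $S_\lambda$.
\end{proof}

\section{Classification of products of Danielewski surfaces}
\subsection{An intersection number}
In this subsection the characteristic is arbitrary.

\begin{nota}\label{not:completion}
Consider $\PP^1\times\PP^1$ with affine coordinates $(x,z)$. Blow up $m$ times in succession the point over $x=0$ on the section $\{z=0\}$ and on its proper transforms. Do the same for the section $\{z=1\}$. Let $\bar D_m$ be the resulting surface. Let $E_1,\ldots,E_m$ and $E_1',\ldots,E_m'$ be the two chains of exceptional curves, numbered in the order of their creation. The curves $E_m$ and $E'_m$ have self-intersection $-1$, and the others have self-intersection $-2$. The proper transform $F$ of $\{x=0\}$ meets the chains in $E_1$ and $E_1'$.

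Comparing with the charts of Definition \ref{def:S} we see that $D_m=\bar D_m\setminus B_m$ where
$$B_m=\{x=\infty\}\cup\{z=\infty\}\cup F\cup\bigcup_{j<m}(E_j\cup E_j')\,.$$
The curves $E_m$ and $E_m'$ are the closures of the lines $\ell_1$ and $\ell_2$. We let
$$L_m=\sum_{j=1}^mj\,(E_j-E_j')\,.$$
\end{nota}

\begin{lem}\label{lem:L}
The divisor $L_m$ has degree zero on every component of $B_m$. One has $L_m\cdot E_m=-1$, and the restriction of $L_m$ to $D_m$ is linearly equivalent to $2m\,\ell_1$.
\end{lem}

\begin{proof}
The support of $L_m$ misses $\{x=\infty\}$ and $\{z=\infty\}$, and $L_m\cdot F=1-1=0$. For $j<m$ one has $L_m\cdot E_j=(j-1)-2j+(j+1)=0$, and similarly for $E_j'$. Next, $L_m\cdot E_m=(m-1)-m=-1$. Finally, $L_m$ restricts to $m(\ell_1-\ell_2)$, while $\ell_1+\ell_2$ is the divisor of $x$ on $D_m$.
\end{proof}

\begin{prop}\label{prop:invariant}
If $Y=D_{m_1}\times\ldots\times D_{m_k}$ and $Y'=D_{n_1}\times\ldots\times D_{n_k}$ are isomorphic then $m_1\cdots m_k=n_1\cdots n_k$.
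\end{prop}

\begin{proof}
Each $D_m$ is the disjoint union of the plane $U_2$ and the line $\ell_1$. So $Y$ has a cellular decomposition whose only $k$-dimensional cell is $\ell_1\times\ldots\times\ell_1$. By \cite[Ex.\ 1.9.1]{Fu} the class $\zeta$ of this cell generates the Chow group $\CH_k(Y)$.

Identify $Y$ with $Y'$ by an isomorphism, and let $\bar Y$ be the closure of its graph in $\prod_i\bar D_{m_i}\times\prod_i\bar D_{n_i}$. This is a projective variety containing $Y$ as an open subset. The projection $\bar Y\to\prod_i\bar D_{m_i}$ is an isomorphism over $Y$, since the graph is closed in $Y\times\prod_i\bar D_{n_i}$. Let $\pi_i\colon\bar Y\to\bar D_{m_i}$ be its components, and consider the operator
$$P=c_1(\pi_1^*\cO(L_{m_1}))\cdots c_1(\pi_k^*\cO(L_{m_k}))$$
on the Chow groups of $\bar Y$.

\smallskip

\noindent{\bf Claim.} \emph{One has $\deg(P\cap[V])=0$ for every $k$-dimensional subvariety $V\subset\bar Y\setminus Y$.}

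\smallskip

\noindent\emph{Proof of the claim.} Since $V$ is irreducible, $\pi_i(V)\subset B_{m_i}$ for some $i$. Applying the other $k-1$ factors of $P$ to $[V]$ gives the class of a $1$-cycle on $V$. Its direct image under $\pi_i$ is supported on $B_{m_i}$. The claim follows from Lemma \ref{lem:L} and the projection formula.

\smallskip

By the claim and the exact sequence
$$\CH_k(\bar Y\setminus Y)\to\CH_k(\bar Y)\to\CH_k(Y)\to0$$
(\cite[Prop.\ 1.8]{Fu}), the map $\alpha\mapsto\deg(P\cap\alpha)$ descends to a homomorphism $d\colon\CH_k(Y)\to\Z$. Lemma \ref{lem:L} and the projection formula give
\begin{equation}\label{eq:P}
d(\zeta)=(-1)^k\qquad\text{and}\qquad(P\cap[\bar Y])|_Y=2^km_1\cdots m_k\,\zeta\,.
\end{equation}
In particular, $\CH_k(Y)$ is infinite cyclic.

The second factorization provides $\zeta'$, $P'$, and $d'$ which satisfy \eqref{eq:P} with $n_i$ in place of $m_i$. Both $\zeta$ and $\zeta'$ generate $\CH_k(Y)$, so $\zeta'=\pm\zeta$. The operators $P$ and $P'$ commute. Computing $\deg(PP'\cap[\bar Y])$ in the two possible orders we obtain
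$$2^kn_1\cdots n_k\,d(\zeta')=2^km_1\cdots m_k\,d'(\zeta)\,.$$
Since $d(\zeta')=\pm1$ and $d'(\zeta)=\pm1$, the assertion follows.
\end{proof}

\subsection{Proof of the classification theorem}
\begin{proof}[Proof of Theorem {\rm\ref{thm:class}}]
By Lemma \ref{lem:quotS} and Theorem \ref{thm:exchange},
$$D_{pm}\times D_n\cong(D_m/\alpha_p)\times D_n\cong D_m\times(D_n/\alpha_p)\cong D_m\times D_{pn}\,.$$
This proves (a). If all $m_i$ are powers of $p$ then repeated use of (a) yields
$$D_{m_1}\times\ldots\times D_{m_k}\cong D_1^{\,k-1}\times D_{m_1\cdots m_k}\,.$$
This gives one implication in (b). The other is Proposition \ref{prop:invariant}.
\end{proof}

\section{Explicit formulas and characteristic zero}
\begin{exa}[\emph{The isomorphism of Theorem {\rm\ref{thm:class}(a)}}]
Let $(x,u)$ be the rational coordinates on $D_m$ from Definition \ref{def:S}, and let $(s,v)$ be the corresponding coordinates on $D_n$. For $H=\alpha_p$ one can take in the proof of Theorem \ref{thm:exchange}
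$$\varphi=\frac{z-z^p}{x^m}=u-x^{m(p-1)}u^p\qquad\text{and}\qquad\psi=v-s^{n(p-1)}v^p\,.$$
These functions are regular because $z^2-z$ divides $z-z^p$. Let $U=u^p$ and $V=v^p$ be the fiber coordinates on $D_{pm}$ and $D_{pn}$. The resulting isomorphism $D_{pm}\times D_n\to D_m\times D_{pn}$ is $(x,U;s,v)\mapsto(x,\tilde u;s,\tilde V)$ where
$$\tilde V=v^p+U-x^{mp(p-1)}U^p,\qquad\tilde u=-v+x^{m(p-1)}U+s^{n(p-1)}\tilde V\,.$$
One can see directly that it respects the gluing \eqref{eq:glue}. Adding $x^{-pm}$ to $U$ fixes $\tilde V$ and adds $x^{-m}$ to $\tilde u$. Adding $s^{-n}$ to $v$ fixes $\tilde u$ and adds $s^{-pn}$ to $\tilde V$. For $m=1$ and $n=p$ we get
$$D_p\times D_p\cong D_1\times D_{p^2}\,.$$
\end{exa}

This isomorphism commutes with the projections to the $(x,s)$-plane. In characteristic zero such a projection determines the exponents.

\begin{prop}\label{prop:char0}
Let $\operatorname{char}\kk=0$. If $Y=D_{m_1}\times\ldots\times D_{m_k}$ and $D_{n_1}\times\ldots\times D_{n_k}$ are isomorphic over $\A^k=\Spec\kk[x_1,\ldots,x_k]$ then $m_i=n_i$ for all $i$.
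\end{prop}

\begin{proof}
Let $\p=\p/\p u$ be the generator of the standard action on $D_m$. If $g\in\cO(D_m)$ and $\p g=a\in\kk[x]$ then $g=au+b$ with $b\in\kk[x^{\pm1}]$. Such a function is regular on $U_1$ and $U_2$ if and only if both $b$ and $ax^{-m}+b$ lie in $\kk[x]$. Therefore $\p\cO(D_m)\cap\kk[x]=(x^m)$, and we have an injection
\begin{equation}\label{eq:inj}
\kk[x]/(x^m)\hookrightarrow\cO(D_m)/\p\cO(D_m)\,.
\end{equation}

The module of relative $k$-forms on $Y$ over $\A^k$ is freely generated by the exterior product $\omega$ of the relative forms $du$ on the factors. This generator is unique up to a constant, because $Y$ contains $\A^{2k}$ as an open subset and so has only constant units. Let $\p_i$ denote $\p$ acting on the $i$th factor. The exact relative $k$-forms are those of the form $(\sum_i\p_ig_i)\,\omega$ with $g_i\in\cO(Y)$. Hence the relative $k$-forms modulo the exact ones are identified with
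$$\bigotimes_{i=1}^k\cO(D_{m_i})/\p\cO(D_{m_i})\,,$$
the tensor product being taken over $\kk$. By \eqref{eq:inj},
$$\{a\in\kk[x_1,\ldots,x_k]\mid a\,\omega\text{ is exact}\}=(x_1^{m_1},\ldots,x_k^{m_k})\,.$$
The left hand side depends only on the morphism $Y\to\A^k$, and the right hand side determines the exponents.
\end{proof}

\end{document}
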